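\documentclass[a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,esint}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\body}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cb}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dimension-free and sharp convex body domination]{Dimension-free and sharp convex body domination for multi-scale operators}
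\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laukkarinen showed that the multi-scale operators of Beltran, Roos and Seeger, acting on $n$-tuples of Banach space valued functions, admit convex body domination with a constant of order $n^{3/2+1/p+1/q'}$. We prove a stronger sparse bound whose constant does not depend on $n$, and which holds for every sparsely dominated bilinear form. For multi-scale operators it implies convex body domination with a constant of order $n$ in arbitrary Banach spaces. We show that this order is optimal, already for the truncated Hilbert and Riesz transforms. As an application we obtain matrix-weighted norm inequalities that are uniform in the size of the matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A sparse bound controls a bilinear form by a sum of products of local averages. For vectors $\vec f=(f_i)_{i=1}^n$ and $\vec g=(g_i)_{i=1}^n$, Nazarov et al.\ \cite{NPTV} replaced the averages by convex subsets of $\R^n$. This method of convex body domination leads to matrix-weighted bounds for Calder\'on--Zygmund operators whose dependence on the weight is now known to be sharp \cite{DPTV,JQWX}. Hyt\"onen \cite{Hyt} extended the method to functions with values in Banach spaces. Within that framework, Laukkarinen \cite[Theorem 3.3]{Lau} proved that the multi-scale operators $T=\sum_jT_j$ of Beltran et al.\ \cite{BRS} satisfy
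\begin{equation}\label{intro}
 |\langle T\vec f,\vec g\,\rangle|\leq C_n\sum_{Q\in\mathscr Q}|Q|\,\body{\vec f}_{p,Q}\cdot\body{\vec g}_{q',Q}
\end{equation}
for some sparse family $\mathscr Q$, with $C_n\lesssim n^{3/2+1/p+1/q'}$.

The closest later work is due to Laukkarinen and Lorist \cite{LL}. They proved by a randomization argument that a sparse bound always implies convex body domination. The first version of their paper treats scalar-valued functions and gives $C_n\lesssim n^{1+1/p+1/q'}$. A revised version, known to us only in excerpts, improves on the bounds that are superlinear in $n$, and notes that $C_n$ must grow at least logarithmically. We therefore regard the linear upper bound as known, at least for scalar-valued functions. We know of no earlier lower bound better than the logarithmic one.

In this paper we go beyond the linear bound, and we determine the order of $C_n$. The proofs of \eqref{intro} in \cite{Lau} and in the first version of \cite{LL} choose a basis of $\R^n$ on each cube and impose stopping conditions on each coordinate. We choose a random basis and impose only two stopping conditions, on its moments. This gives
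\begin{equation}\label{introfree}
 |\langle T\vec f,\vec g\,\rangle|\leq C\sum_{Q\in\mathscr Q}|Q|\,\nu_{3Q}(\vec f,\vec g)
\end{equation}
with $C$ independent of $n$, where $\nu_Q$ is the cost of the best random basis (Definition \ref{defnu}). For the exponents of \cite{Lau} and all Banach spaces, we prove that $\nu_Q\lesssim n\body{\vec f}_{p,Q}\cdot\body{\vec g}_{q',Q}$. Hence \eqref{introfree} contains \eqref{intro} with $C_n\lesssim n$. We then prove the matching lower bound $C_n\gtrsim n$. The precise statements are Theorem \ref{main} and Corollaries \ref{BRScor} and \ref{sharpcor}.

The paper is arranged in the following way. Section 2 introduces $\nu_Q$ and compares it with the convex bodies. Section 3 describes the operators and states the main result. We prove an estimate on a single cube in Section 4 and iterate it in Section 5. Section 6 contains the lower bound. In Section 7 we deduce from \eqref{introfree} matrix-weighted inequalities in which the size of the matrix does not appear. For instance, every Calder\'on--Zygmund operator satisfies
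\[
 \|T\vec f\|_{L^2(W)}\leq C_T\min\big\{n[W]_{A_2}^{3/2},\,[W]_{A_2}^{2}\big\}\|\vec f\|_{L^2(W)},
\]
where $[W]_{A_2}$ is Roudenko's form of the matrix $A_2$ constant, as in \cite{Lau}, and $C_T$ does not depend on $n$.

\section{Convex bodies and random bases}
Throughout, $X$ and $Y$ are real Banach spaces and
\[
 1\leq p<r<q\leq\infty .
\]
Implicit constants may depend on $d,p,q,r$ and on the parameters $\gamma,\kappa$ of Section 3. They never depend on $n$, $X$ or $Y$. Cubes in $\R^d$ are half-open with sides parallel to the axes, and $\ell(Q)$ is the side length. We write $\av{f}_{p,Q}=(\fint_Q|f|_X^p)^{1/p}$ and use this as the norm of $L^p(Q;X)$. For $z\in\R^n$ we put $z\cdot\vec f=\sum_iz_if_i$.

As in \cite{Hyt}, the convex body of $\vec f\in L^p(Q;X)^n$ is
\[
 \body{\vec f}_{p,Q}=\big\{(\langle f_i,\phi\rangle)_{i=1}^n:\ \|\phi\|_{L^p(Q;X)^*}\leq1\big\}\subset\R^n .
\]
It is compact, convex and symmetric. By the Hahn--Banach theorem its support function is $z\mapsto\av{z\cdot\vec f}_{p,Q}$. For $\vec g\in L^{q'}(Q;Y)^n$ we abbreviate
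\[
 \cb_Q(\vec f,\vec g)=\body{\vec f}_{p,Q}\cdot\body{\vec g}_{q',Q}
 =\max\big\{k\cdot k':\ k\in\body{\vec f}_{p,Q},\ k'\in\body{\vec g}_{q',Q}\big\}.
\]

\begin{dfntn}\label{defnu}
A \emph{random basis} is a pair $(\xi,\eta)$ of $\R^n$-valued random variables on a common probability space such that $\xi\in L^r$, $\eta\in L^{r'}$ and $\E\,\xi_i\eta_j=\delta_{ij}$. We set
\[
 \nu_Q(\vec f,\vec g)=\inf_{(\xi,\eta)}\Big\langle\big(\E|\xi\cdot\vec f|_X^r\big)^{1/r}\Big\rangle_{p,Q}\Big\langle\big(\E|\eta\cdot\vec g|_Y^{r'}\big)^{1/r'}\Big\rangle_{q',Q},
\]
where the infimum is over all random bases.
\end{dfntn}

A bilinear form $t$ acts on vectors by $t(\vec f,\vec g)=\sum_it(f_i,g_i)$. For every random basis, bilinearity gives
\begin{equation}\label{resolve}
 t(\vec f,\vec g)=\E\,t(\xi\cdot\vec f,\eta\cdot\vec g).
\end{equation}

Let $Z$ be a standard Gaussian vector in $\R^n$. We equip $X^n$ with the norm $|\vec x|=(\E|Z\cdot\vec x|_X^2)^{1/2}$, which equals $(\sum_i|x_i|_X^2)^{1/2}$ when $X$ is a Hilbert space. We will use three classical facts.
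\begin{itemize}
\item[(F1)] We have $|R\vec x|\leq|R|_{op}|\vec x|$ for every $n\times n$ matrix $R$, and the Kahane--Khintchine inequality $(\E|Z\cdot\vec x|_X^r)^{1/r}\lesssim\E|Z\cdot\vec x|_X$ holds. See \cite[Chapter 6]{HNVW}.
\item[(F2)] The operator $U_\rho v(z)=\E\,v(\rho z+\sqrt{1-\rho^2}Z)$ is positive and self-adjoint with respect to the Gaussian measure, and it multiplies linear functions by $\rho$. If $1<u\leq r'$ and $\rho^2=(u-1)/(r'-1)$, it is a contraction from $L^u$ to $L^{r'}$ of this measure. This is Nelson's theorem \cite{Nel}.
\item[(F3)] Let $G_0$ be an integrable kernel on a product of two finite measure spaces. If $|\iint G_0(x,y)\phi(x)\psi(y)|\leq c$ for all scalar $\phi,\psi$ bounded by $1$, then $|\iint G_0(x,y)\,\phi(x)\cdot\psi(y)|\leq K_Gc$ for all $\phi,\psi$ with values in the Euclidean unit ball of $\R^n$. Here $K_G$ is Grothendieck's constant; see \cite{PisG}.
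\end{itemize}

\begin{lem}\label{basic}
For every invertible $n\times n$ matrix $R$,
\[
 \cb_Q(\vec f,\vec g)\leq\nu_Q(\vec f,\vec g)\lesssim\av{|R\vec f|}_{p,Q}\av{|R^{-\top}\vec g|}_{q',Q}.
\]
\end{lem}
\begin{proof}
If $k,k'$ belong to the two convex bodies and $(\xi,\eta)$ is a random basis, then
\[
 k\cdot k'=\E(\xi\cdot k)(\eta\cdot k')\leq\E\,\av{\xi\cdot\vec f}_{p,Q}\av{\eta\cdot\vec g}_{q',Q}.
\]
The first inequality follows from H\"older's inequality and Minkowski's integral inequality, since $r>p$ and $r'>q'$. For the second, take $(\xi,\eta)=(R^\top Z,R^{-1}Z)$ and use (F1).
\end{proof}

The next proposition reverses the first inequality. The extremal problem in its proof is that of Lewis \cite{Lew}, applied to the Gaussian norm as by Figiel and Tomczak-Jaegermann \cite{FT}. In their argument $\eta$ is also Gaussian, which costs a $K$-convexity constant, in general of order $\log n$; see \cite[Chapters 2 and 3]{PisV}. We avoid this loss by letting $\eta$ be a nonlinear function of $Z$.

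\begin{prop}\label{geometry}
Let $\Gamma_n=n$ if $(p,q)\neq(1,\infty)$, or if $X$ and $Y$ are Hilbert spaces. Let $\Gamma_n=n\sqrt{1+\log n}$ otherwise. Then
\[
 \nu_Q(\vec f,\vec g)\lesssim\Gamma_n\,\cb_Q(\vec f,\vec g).
\]
\end{prop}
\begin{proof}
For $\delta>0$ consider the norms
\[
 h_f(z)=\av{z\cdot\vec f}_{p,Q}+\delta\sum_i|z_i|,\qquad h_g(z)=\av{z\cdot\vec g}_{q',Q}+\delta\sum_i|z_i|.
\]
They are the support functions of the bodies $K_f,K_g$ obtained by adding $[-\delta,\delta]^n$ to $\body{\vec f}_{p,Q}$ and $\body{\vec g}_{q',Q}$. The number $c=\max_{k\in K_f}h_g(k)$ tends to $\cb_Q(\vec f,\vec g)$ as $\delta\to0$. It thus suffices to show that $\nu_Q(\vec f,\vec g)\lesssim\Gamma_nc$.

We first choose $\xi$. The function $L\mapsto\E h_f(LZ)-\log\det L$, defined on matrices with positive determinant, has compact sublevel sets because $h_f$ is a norm. Let $L$ be a minimizer, and put
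\[
 \xi=LZ,\qquad v(z)=(\nabla h_f)(Lz).
\]
Since $h_f$ is the support function of $K_f$, the function $v$ is defined almost everywhere and takes values in $K_f$. Replace $L$ by $(I+\tau H)L$ and differentiate at $\tau=0$, using dominated convergence. We obtain $\E\,v(Z)\cdot H\xi=\tr H$ for every matrix $H$. Hence
\[
 \E\,\xi_iv_j(Z)=\delta_{ij},\qquad \E h_f(\xi)=\E\,v(Z)\cdot\xi=n.
\]
By (F1) and Minkowski's inequality,
\begin{equation}\label{xibound}
 \Big\langle\big(\E|\xi\cdot\vec f|_X^r\big)^{1/r}\Big\rangle_{p,Q}\lesssim\big\langle\E|\xi\cdot\vec f|_X\big\rangle_{p,Q}\leq\E h_f(\xi)=n.
\end{equation}

Next let $u$ and $\rho$ be as in (F2), and put $\eta=\rho^{-1}(U_\rho v)(Z)$. As $\xi$ is linear in $Z$, self-adjointness gives $\E\,\xi_i\eta_j=\E\,\xi_iv_j(Z)=\delta_{ij}$. So $(\xi,\eta)$ is a random basis. With $V_x(z)=|v(z)\cdot\vec g(x)|_Y$ we have $|\eta\cdot\vec g(x)|_Y\leq\rho^{-1}(U_\rho V_x)(Z)$, and therefore
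\begin{equation}\label{etabound}
 \big(\E|\eta\cdot\vec g(x)|_Y^{r'}\big)^{1/r'}\leq\rho^{-1}\big(\E V_x(Z)^u\big)^{1/u}.
\end{equation}
Moreover, since $v(Z)\in K_f$,
\begin{equation}\label{Vbound}
 \fint_Q\E V_x(Z)^{q'}\dd x\leq\E\,h_g(v(Z))^{q'}\leq c^{q'}.
\end{equation}

\textbf{Case $(p,q)\neq(1,\infty)$:} If $q<\infty$, take $u=q'$. Then \eqref{xibound}--\eqref{Vbound} give $\nu_Q\lesssim nc$. If $q=\infty$, then $p>1$, and we interchange the roles of $(\vec f,p,r)$ and $(\vec g,q',r')$.

\textbf{Case $(p,q)=(1,\infty)$, general spaces:} Define $u$ by $u'=r+\log n$, so that $\rho^{-2}=1+(\log n)/(r-1)$. Choose $k_1,\dots,k_n\in K_f$ that maximize $|\det(k_1,\dots,k_n)|$. By Cramer's rule, each point of $K_f$ is a combination of the $k_i$ with coefficients in $[-1,1]$. Thus $V_x\leq V^*(x)\coloneqq\sum_i|k_i\cdot\vec g(x)|_Y$, and $\fint_QV^*\leq nc$. By H\"older's inequality and \eqref{Vbound},
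\[
 \fint_Q\big(\E V_x(Z)^u\big)^{1/u}\dd x\leq\fint_Q\big(\E V_x(Z)\big)^{1/u}V^*(x)^{1/u'}\dd x\leq n^{1/u'}c\leq ec.
\]
Together with \eqref{xibound} and \eqref{etabound}, this gives $\nu_Q\lesssim n\sqrt{1+\log n}\,c$.

\textbf{Case $(p,q)=(1,\infty)$, Hilbert spaces:} Here we use a different random basis. We may assume that $X$ and $Y$ are separable, so that they embed isometrically into $L^1(0,1)$. Consequently
\[
 h_f(z)=\int|z\cdot F|\dd\mu_1,\qquad h_g(z)=\int|z\cdot G|\dd\mu_2
\]
for some finite measures $\mu_1,\mu_2$ and integrable $\R^n$-valued functions $F,G$; the terms with $\delta$ correspond to $n$ atoms. Since $h_f,h_g$ are norms, $\int|RF|\dd\mu_1+\int|R^{-\top}G|\dd\mu_2$ attains a minimum over invertible $R$. For a minimizer put $\tilde F=RF$ and $\tilde G=R^{-\top}G$. Differentiating along $(I+\tau H)R$ gives
\[
 \Sigma\coloneqq\int\frac{\tilde F\tilde F^\top}{|\tilde F|}\dd\mu_1=\int\frac{\tilde G\tilde G^\top}{|\tilde G|}\dd\mu_2,
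\]
where $0/0=0$. For scalar $\phi,\psi$ bounded by $1$ we have $\int F\phi\dd\mu_1\in K_f$ and $\int G\psi\dd\mu_2\in K_g$. So (F3) applies to the kernel $F(x)\cdot G(y)=\tilde F(x)\cdot\tilde G(y)$, and
\[
 \tr\Sigma^2=\iint\big(F(x)\cdot G(y)\big)\frac{\tilde F(x)}{|\tilde F(x)|}\cdot\frac{\tilde G(y)}{|\tilde G(y)|}\dd\mu_1(x)\dd\mu_2(y)\leq K_Gc.
\]
Using the random basis $(R^\top Z,R^{-1}Z)$ and (F1), we conclude that
\[
 \nu_Q\lesssim\E h_f(R^\top Z)\,\E h_g(R^{-1}Z)\leq\int|\tilde F|\dd\mu_1\int|\tilde G|\dd\mu_2=(\tr\Sigma)^2\leq n\tr\Sigma^2\lesssim nc.\qedhere
\]
\end{proof}

\section{Setting and the main result}
We fix a dyadic lattice $\mathscr D$ with side lengths in $2^\Z$, such that each compact set lies in one of its cubes. Let $0<\gamma<1$. A family $\mathscr Q$ of cubes is $\gamma$-sparse if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathscr Q$, with $|E_Q|\geq\gamma|Q|$. We write $S_X$ for the span of the functions $x\one_Q$ with $x\in X$ and $Q\in\mathscr D$, and $L^\infty_c(X)$ for the bounded, strongly measurable functions with compact support. Put
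\[
 M_pf(x)=\sup_{Q\ni x}\av{f}_{p,Q},\qquad\mathcal M(f,g)(x)=\sup_{Q\ni x}\av{f}_{p,Q}\av{g}_{q',Q},
\]
where the suprema are over all cubes.

\begin{dfntn}
A bilinear form $t\colon S_X\times S_Y\to\R$ is \emph{$(p,q')$-sparse with constant $C_0$} if
\begin{equation}\label{hyp}
 |t(f,g)|\leq C_0\int_{\R^d}\mathcal M(f,g)\qquad\text{for all }f\in S_X,\ g\in S_Y.
\end{equation}
\end{dfntn}

Every sparse bound in the usual sense implies \eqref{hyp}, because any $\gamma$-sparse family satisfies $\sum_Q|Q|\av{f}_{p,Q}\av{g}_{q',Q}\leq\gamma^{-1}\int\mathcal M(f,g)$.

The functional $\int\mathcal M(f,g)$ is subadditive in each variable, and it is at most $\|M_pf\|_r\|M_{q'}g\|_{r'}\lesssim\|f\|_r\|g\|_{r'}$. It is therefore continuous on $L^r(X)\times L^{r'}(Y)$. By density, $t$ extends to a bounded form on this space, and \eqref{hyp} remains true there. We always work with this extension.

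\begin{thm}\label{main}
Let $t$ be $(p,q')$-sparse with constant $C_0$. For every $n$ and all $\vec f\in L^\infty_c(X)^n$, $\vec g\in L^\infty_c(Y)^n$ there is a $\gamma$-sparse family $\mathscr Q\subset\mathscr D$ such that
\begin{equation}\label{mainfree}
 |t(\vec f,\vec g)|\lesssim C_0\sum_{Q\in\mathscr Q}|Q|\,\nu_{3Q}(\vec f,\vec g).
\end{equation}
In particular, with $\Gamma_n$ as in Proposition \ref{geometry},
\begin{equation}\label{mainbody}
 |t(\vec f,\vec g)|\lesssim C_0\Gamma_n\sum_{Q\in\mathscr Q}|Q|\,\body{\vec f}_{p,3Q}\cdot\body{\vec g}_{q',3Q}.
\end{equation}
The implicit constants depend only on $d,p,q,r$ and $\gamma$.
\end{thm}

We now recall the operators of \cite{BRS,Lau}. Let $B_1,B_2$ be Banach spaces and $1<p<q<\infty$. For $j\in\Z$, let $T_j$ be a linear map from $S_{B_1}$ to weakly measurable, weakly locally integrable $B_2$-valued functions. Put $\tilde T_jf(x)=T_j[f(2^{-j}\cdot)](2^jx)$ and $\Delta_hf=f(\cdot+h)-f$.

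\begin{dfntn}
The sums $T=\sum_{j=N_1}^{N_2}T_j$ are \emph{BRS operators} if there is $\kappa>0$ such that the following hold for all $j$, all $|h|\leq1$ and all $N_1\leq N_2$.
\begin{enumerate}
\item The support of $\tilde T_jf$ lies within distance $1$ of the support of $f$.
\item $\|\tilde T_j\|_{L^p(B_1)\to L^q(B_2)}\leq A_\circ$.
\item $\|\tilde T_j\Delta_h\|_{L^p(B_1)\to L^q(B_2)}\leq B|h|^\kappa$ and $\|\tilde T_j^*\Delta_h\|_{L^{q'}(B_2^*)\to L^{p'}(B_1^*)}\leq B|h|^\kappa$.
\item $\|T\|_{L^p(B_1)\to L^{p,\infty}(B_2)}\leq A(p)$ and $\|T\|_{L^{q,1}(B_1)\to L^q(B_2)}\leq A(q)$.
\end{enumerate}
We write $\mathcal C=A(p)+A(q)+A_\circ\log(2+B/A_\circ)$.
\end{dfntn}

By \cite[Theorem 1.1]{BRS}, such operators satisfy $|\langle Tf,g\rangle|\lesssim\mathcal C\sup\sum_Q|Q|\av{f}_{p,Q}\av{g}_{q',Q}$ on $S_{B_1}\times S_{B_2^*}$, where the supremum is over $\frac12$-sparse families. So Theorem \ref{main} applies with $X=B_1$, $Y=B_2^*$ and $\Gamma_n=n$.

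\begin{cor}\label{BRScor}
Let $1<p<q<\infty$ and let $T$ be a BRS operator. For all $\vec f\in S_{B_1}^n$ and $\vec g\in S_{B_2^*}^n$ there is a $\gamma$-sparse family $\mathscr Q\subset\mathscr D$ such that
\[
 |\langle T\vec f,\vec g\,\rangle|\lesssim\mathcal C\sum_{Q\in\mathscr Q}|Q|\,\nu_{3Q}(\vec f,\vec g)\lesssim\mathcal C\,n\sum_{Q\in\mathscr Q}|Q|\,\body{\vec f}_{p,3Q}\cdot\body{\vec g}_{q',3Q}.
\]
\end{cor}

\begin{rmrk}
(a) Averages over $3Q$ are also what the induction in \cite[Section 5]{Lau} produces. The final passage to undilated cubes in \cite{Lau} follows \cite[Section 4.2]{BRS} and does not involve $n$. In any case, the family $\{3Q\}$ is $3^{-d}\gamma$-sparse.

(b) The statement in \cite{Lau} also allows $p=q$, but then \eqref{intro} holds with any positive constant. Indeed, $|Q|\cb_Q(\vec f,\vec g)$ has the same value for all cubes that contain the supports, and this value is zero only if $\sum_if_i\otimes g_i=0$. A rapidly increasing sequence of such cubes is $\gamma$-sparse.

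(c) For a complex bilinear form $t$, apply Theorem \ref{main} to $\operatorname{Re}t$ and the $2n$-tuples $(\vec f,i\vec f)$ and $(\vec g,-i\vec g)$. This gives \eqref{mainbody} with the complex convex bodies of \cite{LL}.

(d) We do not know whether the factor $\sqrt{1+\log n}$ is needed for general Banach spaces when $(p,q)=(1,\infty)$. This case lies outside the range of BRS operators.
\end{rmrk}

\section{Single cube estimate}
Let $t$ be as in Theorem \ref{main}. For $Q\in\mathscr D$ and bounded $f,g$ define $t_Q(f,g)=t(\one_Qf,\one_{3Q}g)$. Since $t$ is bounded on $L^r(X)\times L^{r'}(Y)$,
\begin{equation}\label{crude}
 |t_Q(f,g)|\lesssim C_0|Q|\,\|f\|_\infty\|g\|_\infty .
\end{equation}

Fix $Q\in\mathscr D$ and an open set $\Omega\subset\R^d$ with $|\Omega|<|Q|$. Let $\mathcal W$ consist of the maximal cubes $P\in\mathscr D$ with $9P\subset\Omega$. These cubes partition $\Omega$. If $\hat P$ is the parent of $P\in\mathcal W$, then $9\hat P\subset19P$, so $19P$ meets $\Omega^c$. Writing $D(y)$ for the $\ell^\infty$ distance from $y$ to $\Omega^c$, we get
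\begin{equation}\label{whitney}
 3\ell(P)\leq D(y)\leq11\ell(P),\qquad y\in3P,\ P\in\mathcal W.
\end{equation}
For a given $y$ this leaves at most two values of $\ell(P)$. Hence each point lies in at most $2\cdot3^d$ of the cubes $3P$.

Let $\mathcal W_Q$ consist of those $P\in\mathcal W$ that meet $Q$. They are proper subcubes of $Q$, since $|\Omega|<|Q|$. By \eqref{crude}, the formula
\[
 t_{Q,\Omega}=t_Q-\sum_{P\in\mathcal W_Q}t_P
\]
defines a bilinear form on bounded functions. We also put
\[
 f^\sharp=|f|_X\one_{\Omega^c}+\sum_{P\in\mathcal W}\av{f}_{p,P}\one_P,\qquad g^\flat=|g|_Y\one_{\Omega^c}+\sum_{P\in\mathcal W}\av{g}_{q',P}\one_P.
\]
The device of removing the small cubes by random cut-offs, used in the next proof, is due to Laukkarinen and Lorist \cite{LL}. We need a conclusion that holds for all $f$ and $g$, including those for which $\Omega$ is not a stopping set.

\begin{lem}\label{cutoff}
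For all $f\in L^\infty_c(X)$ and $g\in L^\infty_c(Y)$ we have $|t_{Q,\Omega}(f,g)|\lesssim C_0\|f^\sharp\|_r\|g^\flat\|_{r'}$.
\end{lem}
\begin{proof}
Let $\omega_P$, $P\in\mathcal W_Q$, be independent and uniformly distributed on $\{0,1\}$. Define
\[
 \alpha=\one_{Q\setminus\Omega}+\sum_{P\in\mathcal W_Q}2\omega_P\one_P,\qquad
 \beta(y)=\one_{3Q}(y)\prod_{\substack{P\in\mathcal W_Q\\ y\in3P}}2(1-\omega_P).
\]
Both functions are bounded by a constant depending only on $d$. By dominated convergence, $\alpha f\in L^r(X)$ and $\beta g\in L^{r'}(Y)$ depend continuously on $\omega$. Independence gives $\E\beta=\one_{3Q}$ and $\E[2\omega_P\beta]=\one_{3Q\setminus3P}$. In the expansion
\[
 t(\alpha f,\beta g)=t(\one_{Q\setminus\Omega}f,\beta g)+\sum_{P\in\mathcal W_Q}t(\one_Pf,2\omega_P\beta g)
\]
the partial sums converge and are uniformly bounded. So we may take expectations term by term, and we find
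\begin{equation}\label{average}
 \E\,t(\alpha f,\beta g)=t(\one_{Q\setminus\Omega}f,\one_{3Q}g)+\sum_{P\in\mathcal W_Q}t(\one_Pf,\one_{3Q\setminus3P}g)=t_{Q,\Omega}(f,g).
\end{equation}

Fix $\omega$, and let $Q'$ be any cube on which neither $\alpha$ nor $\beta$ vanishes identically. Take $x\in Q'$ with $\alpha(x)\neq0$. If $x\notin\Omega$, then $D(x)=0$. Otherwise $x\in P$ for some $P\in\mathcal W_Q$ with $\omega_P=1$. Then $\beta=0$ on $3P$, so $Q'\not\subset3P$ and $\ell(Q')\geq\ell(P)$. In both cases $D(x)\leq11\ell(Q')$, and hence $D\leq12\ell(Q')$ on $Q'$.

By \eqref{whitney}, every cube of $\mathcal W$ that meets $Q'$ has side length at most $4\ell(Q')$, and so lies in $9Q'$. It follows that
\[
 \int_{Q'}|f|_X^p\leq\int_{9Q'}(f^\sharp)^p,\qquad\int_{Q'}|g|_Y^{q'}\leq\int_{9Q'}(g^\flat)^{q'}.
\]
All other cubes contribute zero to $\mathcal M(\alpha f,\beta g)$. Therefore $\mathcal M(\alpha f,\beta g)\lesssim M_pf^\sharp\,M_{q'}g^\flat$ pointwise. By \eqref{hyp}, H\"older's inequality and the maximal theorem,
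\[
 |t(\alpha f,\beta g)|\lesssim C_0\|f^\sharp\|_r\|g^\flat\|_{r'}
\]
uniformly in $\omega$. Now use \eqref{average}.
\end{proof}

\begin{prop}\label{single}
Let $\vec f,\vec g$ be as in Theorem \ref{main}, let $Q\in\mathscr D$ and let $\varepsilon>0$. There is a family $\mathcal W_Q$ of disjoint dyadic subcubes of $Q$, of total measure at most $(1-\gamma)|Q|$, such that
\[
 \Big|t_Q(\vec f,\vec g)-\sum_{P\in\mathcal W_Q}t_P(\vec f,\vec g)\Big|\lesssim C_0|Q|\big(\nu_{3Q}(\vec f,\vec g)+\varepsilon\big).
\]
\end{prop}
\begin{proof}
The statement involves only the restrictions of $\vec f,\vec g$ to $3Q$, so we assume that they vanish elsewhere. Choose a random basis for which the functions
\[
 \Phi=\big(\E|\xi\cdot\vec f|_X^r\big)^{1/r},\qquad\Psi=\big(\E|\eta\cdot\vec g|_Y^{r'}\big)^{1/r'}
\]
satisfy $\av{\Phi}_{p,3Q}\av{\Psi}_{q',3Q}\leq\nu_{3Q}(\vec f,\vec g)+\varepsilon$. The set
\[
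 \Omega=\big\{M_p\Phi>\lambda\av{\Phi}_{p,3Q}\big\}\cup\big\{M_{q'}\Psi>\lambda\av{\Psi}_{q',3Q}\big\}
\]
is open and is not random. By the weak type estimate for the maximal function, $|\Omega|\leq(1-\gamma)|Q|$ for a suitable $\lambda=\lambda(d,\gamma)$. Let $\mathcal W$ and $\mathcal W_Q$ be the associated families. By \eqref{resolve}, Lemma \ref{cutoff} and H\"older's inequality,
\begin{equation}\label{moments}
 |t_{Q,\Omega}(\vec f,\vec g)|\lesssim C_0\Big(\int\E\big[(\xi\cdot\vec f)^\sharp\big]^r\Big)^{1/r}\Big(\int\E\big[(\eta\cdot\vec g)^\flat\big]^{r'}\Big)^{1/r'}.
\end{equation}

Consider the function $(\E[(\xi\cdot\vec f)^\sharp]^r)^{1/r}$. On $\Omega^c$ it equals $\Phi$, which is at most $\lambda\av{\Phi}_{p,3Q}$ almost everywhere there. On $P\in\mathcal W$ it equals
\[
 \big(\E\av{\xi\cdot\vec f}_{p,P}^r\big)^{1/r}\leq\av{\Phi}_{p,P}\leq19^d\av{\Phi}_{p,19P}\leq19^d\lambda\av{\Phi}_{p,3Q}.
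\]
Here we used Minkowski's integral inequality and the fact that $19P$ meets $\Omega^c$. The function vanishes outside $3Q\cup\Omega$, a set of measure at most $(3^d+1)|Q|$. Thus the factor involving $\vec f$ in \eqref{moments} is $\lesssim|Q|^{1/r}\av{\Phi}_{p,3Q}$. In the same way, the factor involving $\vec g$ is $\lesssim|Q|^{1/r'}\av{\Psi}_{q',3Q}$. Multiplying the two bounds finishes the proof.
\end{proof}

\section{Estimating the full form}
\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $t(\vec f,\vec g)\neq0$. Choose $Q_0\in\mathscr D$ containing the supports of $\vec f$ and $\vec g$, so that $t(\vec f,\vec g)=t_{Q_0}(\vec f,\vec g)$. Given $\varepsilon>0$, use Proposition \ref{single} to define
\[
 \mathscr Q_0=\{Q_0\},\qquad\mathscr Q_{k+1}=\bigcup_{Q\in\mathscr Q_k}\mathcal W_Q,\qquad\mathscr Q=\bigcup_{k\geq0}\mathscr Q_k.
\]
The sets $E_Q=Q\setminus\bigcup_{P\in\mathcal W_Q}P$ show that $\mathscr Q$ is $\gamma$-sparse. In particular, $\sum_{Q\in\mathscr Q}|Q|\leq\gamma^{-1}|Q_0|$. After $k$ steps we have, with $C=C(d,p,q,r,\gamma)$,
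\[
 |t(\vec f,\vec g)|\leq CC_0\sum_{Q\in\mathscr Q}|Q|\,\nu_{3Q}(\vec f,\vec g)+CC_0\gamma^{-1}|Q_0|\varepsilon+\sum_{P\in\mathscr Q_k}|t_P(\vec f,\vec g)|.
\]
The cubes of $\mathscr Q_k$ have total measure at most $(1-\gamma)^k|Q_0|$, so by \eqref{crude} the last sum tends to zero as $k\to\infty$. If $\varepsilon$ is chosen at the outset so that the middle term is at most $\frac12|t(\vec f,\vec g)|$, we obtain \eqref{mainfree}. Proposition \ref{geometry} then gives \eqref{mainbody}.
\end{proof}

\section{Sharpness of the linear growth}
In this section $X=Y=\R$. Define
\[
 \mathcal E(\vec f,\vec g)=\int_{\R^d}\sup_{Q\ni x}\cb_Q(\vec f,\vec g)\dd x,
\]
where the supremum is over all cubes. For any $\gamma$-sparse family, dyadic or not, both $\sum_Q|Q|\cb_Q$ and $\sum_Q|Q|\cb_{3Q}$ are at most $\gamma^{-1}\mathcal E$. We therefore look for vectors on which the form has size $n$ while $\mathcal E$ stays bounded.

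Write $e_\zeta(x)=e^{i\zeta\cdot x}$, and fix the least integer $s$ with $2s\geq\max\{p,q'\}$. We need a local form of the classical inequality of Zygmund for lacunary series.

\begin{lem}\label{lacunary}
Let $Q$ be a cube, and let $\zeta_1,\dots,\zeta_J\in\R^d$ satisfy $\ell(Q)|\zeta_1|\geq1$ and $|\zeta_{j+1}|\geq4s|\zeta_j|$. Then
\[
 \Big(\sum_j\Big|\fint_Q\phi\,e_{\zeta_j}\Big|^2\Big)^{1/2}\lesssim\av{\phi}_{(2s)',Q}.
\]
\end{lem}
\begin{proof}
By duality it suffices to show that $\av{\sum_jc_je_{\zeta_j}}_{2s,Q}\lesssim(\sum_j|c_j|^2)^{1/2}$. After a translation and a dilation, $Q=[0,1)^d$. Fix a Schwartz function $h\geq\one_Q$ whose Fourier transform is supported in $\{|\zeta|<\frac12\}$.

Expanding $|\sum_jc_je_{\zeta_j}|^{2s}$ produces frequencies $\sum_jm_j\zeta_j$ with $m_j\in\Z$ and $\sum_j|m_j|\leq2s$. If $l$ is the largest index with $m_l\neq0$, such a frequency has length at least $|\zeta_l|-2s|\zeta_l|/(4s)\geq\frac12$. So only the terms in which all $m_j$ vanish survive integration against $h$. Hence
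\[
 \int_Q\Big|\sum_jc_je_{\zeta_j}\Big|^{2s}\leq\int h\,\Big|\sum_jc_je_{\zeta_j}\Big|^{2s}\leq s!\Big(\sum_j|c_j|^2\Big)^s\int h.\qedhere
\]
\end{proof}

\begin{thm}\label{lower}
Let $t$ be a bounded bilinear form on $L^r\times L^{r'}$, extended bilinearly to complex functions. Let $\chi$ be the indicator of a unit cube $Q_0$, and suppose that
\[
 \sigma(\zeta)=t(\chi e_\zeta,\chi e_{-\zeta})
\]
has no limit as $|\zeta|\to\infty$. Then there is $\delta>0$ such that for every $n$ there are $\vec f,\vec g\in L^\infty_c(\R)^n$ with
\[
 t(\vec f,\vec g)\geq\delta\lfloor n/4\rfloor\qquad\text{and}\qquad\mathcal E(\vec f,\vec g)\lesssim1.
\]
\end{thm}
\begin{proof}
The Cauchy criterion fails for $\sigma$ at infinity. So there is $\delta>0$ such that, for each $z\in\mathbb C$, we have $|\sigma(\zeta)-z|\geq\delta$ for arbitrarily large $\zeta$. Choose inductively nonzero frequencies with
\[
 |\zeta_{j+1}|\geq4s|\zeta_j|,\qquad|\sigma(\zeta_{2k})-\sigma(\zeta_{2k-1})|\geq\delta.
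\]
Then choose numbers $c_{2k}=-c_{2k-1}$ of modulus one such that $c_{2k}(\sigma(\zeta_{2k})-\sigma(\zeta_{2k-1}))\geq\delta$. For $1\leq j\leq J=2\lfloor n/4\rfloor$ put $F_j=c_j\chi e_{\zeta_j}$ and $G_j=\chi e_{-\zeta_j}$. Let
\[
 \vec f=(\operatorname{Re}\vec F,\operatorname{Im}\vec F),\qquad\vec g=(\operatorname{Re}\vec G,-\operatorname{Im}\vec G),
\]
padded with zeros to length $n$. Then $t(\vec f,\vec g)=\operatorname{Re}\sum_jc_j\sigma(\zeta_j)\geq\delta\lfloor n/4\rfloor$.

We claim that $\cb_Q(\vec f,\vec g)\lesssim1$ for every cube $Q$. We have
\[
 \vec f(x)\cdot\vec g(y)=\chi(x)\chi(y)\operatorname{Re}\sum_{j=1}^Jc_je_{\zeta_j}(x-y).
\]
Absorbing $\chi$ into the test functions, we get
\[
 \cb_Q(\vec f,\vec g)\leq\sup\Big|\sum_{j=1}^Jc_j\fint_Q\fint_Qe_{\zeta_j}(x-y)\phi(x)\psi(y)\dd x\dd y\Big|,
\]
where the supremum is over $\av{\phi}_{p',Q}\leq1$ and $\av{\psi}_{q,Q}\leq1$. Put $\ell=\ell(Q)$ and sort the pairs of indices $\{2k-1,2k\}$ into three groups.

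If $\ell|\zeta_{2k}|<1$, the two terms nearly cancel: for $x,y\in Q$,
\[
 |e_{\zeta_{2k}}(x-y)-e_{\zeta_{2k-1}}(x-y)|\leq2\sqrt d\,\ell|\zeta_{2k}|.
\]
By lacunarity these pairs contribute at most $4\sqrt d$ in total. The pairs with $\ell|\zeta_{2k-1}|\geq1$ contribute $\lesssim1$, by the Cauchy--Schwarz inequality and Lemma \ref{lacunary}, applied to $\phi$ with the frequencies $\zeta_j$ and to $\psi$ with the frequencies $-\zeta_j$. At most one pair remains, and it contributes at most $2$. This proves the claim.

Finally, $\vec f$ and $\vec g$ are supported in $Q_0$. Thus $\cb_Q=0$ unless $Q$ meets $Q_0$, and a comparison of support functions gives $\cb_Q\leq|Q|^{-1/p-1/q'}\cb_{Q_0}$. Therefore
\[
 \sup_{Q\ni x}\cb_Q(\vec f,\vec g)\lesssim\big(1+\operatorname{dist}(x,Q_0)\big)^{-d(1/p+1/q')}.
\]
The right-hand side is integrable because $p<q$.
\end{proof}

We apply this to convolutions. Let $k$ be a real smooth function with integral zero, supported in the unit ball, and let $T_jf=2^{-jd}k(2^{-j}\cdot)*f$. The sums $\sum_{j=N_1}^{N_2}T_j$ are BRS operators for all $1<p<q<\infty$. Indeed, $\tilde T_jf=k*f$, so (1) is clear, (2) and (3) follow from Young's inequality, and (4) is standard Calder\'on--Zygmund theory. The multipliers of these sums converge boundedly to
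\[
 m(\zeta)=\sum_{j\in\Z}\hat k(2^j\zeta).
\]
This function is continuous away from the origin and satisfies $m(2\zeta)=m(\zeta)$. For example, let $k(x)=x_1|x|^{-d-1}\varphi(x)$, where $\varphi$ is smooth, radial and supported in $\{\frac14\leq|x|\leq1\}$, and $\sum_j\varphi(2^{-j}x)=1$ for $x\neq0$. Then the sums are smooth truncations of the Hilbert transform or of a Riesz transform, and $m$ is a nonzero multiple of $\zeta_1/|\zeta|$.

\begin{cor}\label{sharpcor}
Assume that $m$ is not constant on $\R^d\setminus\{0\}$. Suppose that for all $N_1\leq N_2$ and all $\vec f,\vec g\in S_\R^n$, the bound \eqref{intro} holds for $T=\sum_{j=N_1}^{N_2}T_j$ with some $\gamma$-sparse family of cubes, the bodies being taken over $Q$ or over $3Q$. Then $C_n\geq c\gamma\lfloor n/4\rfloor$, where $c=c(d,p,q,k)>0$. In particular, the factor $n$ in Corollary \ref{BRScor} has the optimal order for all $d$ and all $1<p<q<\infty$.
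\end{cor}
\begin{proof}
Let $T_m$ be the operator with multiplier $m$, which is bounded on $L^r$. Letting $N_1\to-\infty$ and $N_2\to\infty$, we get
\[
 |\langle T_m\vec f,\vec g\,\rangle|\leq C_n\gamma^{-1}\mathcal E(\vec f,\vec g),\qquad\vec f,\vec g\in S_\R^n.
\]
The functional $\mathcal E$ is subadditive in each variable and is at most $\sum_i\int\mathcal M(f_i,g_i)$. So it is continuous on $(L^r)^n\times(L^{r'})^n$, and the inequality extends to this space. For $t(f,g)=\langle T_mf,g\rangle$ and $\theta\neq0$, Plancherel's theorem and dominated convergence give
\[
 \sigma(2^l\theta)=(2\pi)^{-d}\int m(\theta+2^{-l}\zeta)|\hat\chi(\zeta)|^2\dd\zeta\longrightarrow m(\theta)\qquad(l\to\infty).
\]
Thus $\sigma$ has no limit at infinity, and Theorem \ref{lower} applies.
\end{proof}

The same proof applies to $T_m$ itself, and it includes the case $(p,q)=(1,\infty)$. The Hilbert and Riesz transforms are $(1,1)$-sparse \cite{Ler}, so \eqref{mainbody} holds for them with $\Gamma_n=n$. Their best constant in \eqref{mainbody} therefore has exact order $n$ for all $1\leq p<q\leq\infty$.

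\section{Matrix weights and norm inequalities}
Let $W$ be a locally integrable function on $\R^d$ whose values are positive definite $n\times n$ matrices, and let $w=W^{1/r}$. Define $a,b\in(1,\infty)$ by
\[
 \frac1a=\frac1p-\frac1r,\qquad\frac1b=\frac1r-\frac1q,
\]
and put
\[
 \mathcal K(y,x)=|w(y)w^{-1}(x)|_{op},\qquad\phi_Q(y)=\av{\mathcal K(y,\cdot)}_{a,Q},\qquad[W]=\sup_Q\av{\phi_Q}_{b,Q}.
\]
Then $[W]^b$ is the two-exponent characteristic of Kakaroumpas et al.\ \cite{KNV}. When $(p,q)=(1,\infty)$, it is Roudenko's constant $[W]_{A_r}$ from \cite{Rou}. Recall that $X^n$ and $Y^n$ carry the Gaussian norms of Section 2.

\begin{thm}\label{weighted}
Let $t$ be $(p,q')$-sparse with constant $C_0$, and let $[W]<\infty$. For all $\vec f\in L^\infty_c(X)^n$ and $\vec g\in L^\infty_c(Y)^n$,
\[
 |t(\vec f,\vec g)|\lesssim C_0\min\{n,[W]\}\,[W]^{1+\frac ar+\frac b{r'}}\,\|w\vec f\|_{L^r(X^n)}\|w^{-1}\vec g\|_{L^{r'}(Y^n)},
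\]
with an implicit constant that depends only on $d,p,q$ and $r$.
\end{thm}

For fixed $n$, the power of $[W]$ is that of \cite[Theorem 1.3]{KNV}. The point of the theorem is that one more power of $[W]$ removes all dependence on $n$. For the proof we need a substitute for the usual reducing matrices.

\begin{lem}\label{reducing}
Let $[W]<\infty$.
\begin{enumerate}
\item For every invertible matrix $R$, the scalar weights $u_1=|Rw^{-1}|_{op}^a$ and $u_2=|wR^{-1}|_{op}^b$ satisfy $[u_1]_{A_\infty}\leq[W]^a$ and $[u_2]_{A_\infty}\leq[W]^b$. Here $[u]_{A_\infty}=\sup_Q(\fint_Qu)\exp(-\fint_Q\log u)$.
\item For every cube $Q$ there is an invertible matrix $R_Q$ such that
\[
 \av{|R_Qw^{-1}|_{op}}_{a,Q}\av{|wR_Q^{-1}|_{op}}_{b,Q}\leq2\min\{n,[W]\}\,[W].
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $u_1(x)\leq u_1(y)\mathcal K(y,x)^a$, so $\fint_Qu_1\leq u_1(y)\phi_Q(y)^a$. Take the geometric mean over $y\in Q$ and use Jensen's inequality. Similarly, $u_2(y)\leq\mathcal K(y,x)^bu_2(x)$. The geometric mean over $x\in Q$ gives $u_2(y)\leq\phi_Q(y)^b\exp\fint_Q\log u_2$, and we then average over $y\in Q$.

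(2) We give two constructions and take the better one. By John's theorem, applied to the norm $\varrho(e)=\av{|w^{-1}e|}_{a,Q}$, there is $R$ with $|e|\leq\varrho(R^\top e)\leq\sqrt n|e|$ for $e\in\R^n$. Then
\[
 |R^{-\top}w(y)e|\leq\varrho(w(y)e)\leq\phi_Q(y)|e|,
\]
so $\av{|wR^{-1}|_{op}}_{b,Q}\leq[W]$. Every matrix $H$ satisfies $|H|_{op}\leq2\E|H^\top Z|$. Hence $\av{|Rw^{-1}|_{op}}_{a,Q}\leq2\E\varrho(R^\top Z)\leq2n$, and the product is at most $2n[W]$.

The second construction uses the geometric mean $H_1\#H_2$ of positive definite matrices. It is monotone in both arguments, and $(\lambda H)\#(\mu H)=\sqrt{\lambda\mu}\,H$ for $\lambda,\mu>0$; see \cite[Chapter 4]{Bha}. Let $l\geq b$ be a power of two, and let $z_1,\dots,z_l$ be independent and uniformly distributed in $Q$. Starting from $w(z_1)^2,\dots,w(z_l)^2$, take geometric means in pairs until one matrix is left. Call it $R^2$, with $R$ positive definite. Since
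\[
 \mathcal K(y,z_i)^{-2}w(y)^2\leq w(z_i)^2\leq\mathcal K(z_i,x)^2w(x)^2,
\]
the two properties of the mean give
\[
 |Rw^{-1}(x)|_{op}\leq\prod_{i=1}^l\mathcal K(z_i,x)^{1/l},\qquad|w(y)R^{-1}|_{op}\leq\prod_{i=1}^l\mathcal K(y,z_i)^{1/l}.
\]
By H\"older's inequality and independence,
\begin{align*}
 \E\av{|Rw^{-1}|_{op}}_{a,Q}&\leq\E\prod_{i=1}^l\phi_Q(z_i)^{1/l}\leq[W],\\
 \E\av{|wR^{-1}|_{op}}_{b,Q}^b&\leq\fint_Q\Big(\fint_Q\mathcal K(y,z)^{b/l}\dd z\Big)^l\dd y\leq[W]^b,
\end{align*}
where the last step uses $b/l\leq1<a$. So for some choice of the points, the sum of the two averages is at most $2[W]$. Their product is then at most $[W]^2$.
\end{proof}

The remaining argument is the reverse H\"older scheme of \cite[Section 6]{Lau}.

\begin{proof}[Proof of Theorem \ref{weighted}]
Put $F=|w\vec f|$ and $G=|w^{-1}\vec g|$. By Lemma \ref{basic} and (F1), every cube $Q$ satisfies
\[
 \nu_Q(\vec f,\vec g)\lesssim\av{|R_Qw^{-1}|_{op}F}_{p,Q}\av{|wR_Q^{-1}|_{op}G}_{q',Q}.
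\]
By the sharp reverse H\"older inequality \cite{HP}, there is $c_d\in(0,1)$ such that $\av{u}_{1+\delta,Q}\leq2\av{u}_{1,Q}$ whenever $0<\delta\leq c_d/[u]_{A_\infty}$. Note that $[W]\geq1$ by Lemma \ref{reducing}(1). Put $\delta_1=c_d[W]^{-a}$, $\delta_2=c_d[W]^{-b}$ and
\[
 \frac1{r_1}=\frac1p-\frac1{a(1+\delta_1)},\qquad\frac1{r_2}=\frac1{q'}-\frac1{b(1+\delta_2)}.
\]
H\"older's inequality and both parts of Lemma \ref{reducing} give
\[
 \nu_Q(\vec f,\vec g)\lesssim\min\{n,[W]\}\,[W]\,\av{F}_{r_1,Q}\av{G}_{r_2,Q}.
\]
We insert this into \eqref{mainfree}, with $\gamma=\frac12$, and use sparseness:
\[
 |t(\vec f,\vec g)|\lesssim C_0\min\{n,[W]\}\,[W]\,\|M_{r_1}F\|_r\|M_{r_2}G\|_{r'}.
\]
Now $\frac1{r_1}-\frac1r=\frac{\delta_1}{a(1+\delta_1)}$, so $(r/r_1)'\leq2a/\delta_1$. The norm of $M_1$ on $L^{r/r_1}$ is at most $C_d(r/r_1)'$. Hence
\[
 \|M_{r_1}\|_{L^r\to L^r}\lesssim\delta_1^{-1/r_1}\leq\delta_1^{-1/r}\delta_1^{-\delta_1}\lesssim[W]^{a/r}.
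\]
In the same way $\|M_{r_2}\|_{L^{r'}\to L^{r'}}\lesssim[W]^{b/r'}$, which completes the proof.
\end{proof}

\begin{cor}\label{weightedBRS}
Let $B_1,B_2$ be separable Hilbert spaces, $1<p<r<q<\infty$, and let $T$ be a BRS operator. With $\|\vec f\|_{L^r(W)}=\|W^{1/r}\vec f\|_{L^r}$ we have, uniformly in $n$,
\[
 \|T\vec f\|_{L^r(W)}\lesssim\mathcal C\min\{n,[W]\}\,[W]^{1+\frac ar+\frac b{r'}}\|\vec f\|_{L^r(W)}.
\]
\end{cor}
\begin{proof}
By density we may take $\vec f\in L^\infty_c(B_1)^n$. Apply Theorem \ref{weighted} with $\vec g=w\vec h$, where $\vec h\in L^\infty_c(B_2)^n$ vanishes outside a set on which $w$ is bounded. Such functions $\vec h$ suffice to compute the norm of $wT\vec f$ in $L^r(B_2^n)$.
\end{proof}

Calder\'on--Zygmund operators are $(1,1)$-sparse \cite{Ler}. The same argument with $(p,q)=(1,\infty)$ and $r=a=b=2$ therefore gives the inequality stated at the end of the introduction. It is consistent with the logarithmic lower bound of Gillespie et al.\ \cite{GPTV}. That bound refers to the constant $\sup_Q|(\fint_QW)^{1/2}(\fint_QW^{-1})^{1/2}|_{op}^2$, which is comparable to Roudenko's only up to a factor depending on $n$. Hong and Yin \cite[Section 6.1]{HY} ask for a version of the matrix $A_p$ condition under which weighted bounds are independent of the size of the matrix. Theorem \ref{weighted} shows that, for Calder\'on--Zygmund operators, Roudenko's constant has this property.

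\end{document}
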